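\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tP}{\tilde{P}}
\newcommand{\tQ}{\tilde{Q}}

\title{Semigroup Identities of Piecewise Linear Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every semigroup whose underlying set is a convex polyhedron, and whose multiplication is continuous and piecewise linear, satisfies a non-trivial semigroup identity. This covers every associative operation on $\R^d$ which can be written using addition, subtraction, maximum and minimum. The existence of identities for full tropical matrix monoids and for plactic monoids of finite rank are special cases, as is the corresponding statement for the plactic monoid of any semisimple Lie algebra. We also show that piecewise linear semigroups need not have a faithful tropical representation.
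\end{abstract}

\maketitle

\section{Introduction}
Tropical matrix monoids and plactic monoids are among the best known semigroups whose finitely generated subsemigroups have polynomial growth. By Gromov's theorem, a finitely generated group of polynomial growth satisfies a non-trivial semigroup identity. Shneerson \cite{Shn} showed that this fails for semigroups, and identities have had to be found one family at a time.

For tropical matrices, Izhakian and Margolis \cite{IMar} settled the $2\times 2$ case, Izhakian \cite{Izh} and Okni\'nski \cite{Okn} the triangular case, and Shitov \cite{Shi} the $3\times3$ case. Izhakian and Merlet \cite{IMer} then proved that the monoid $M_n(\T)$ of all $n\times n$ tropical matrices satisfies an identity for every $n$. Kubat and Okni\'nski \cite{KO} found an identity for the plactic monoid $\Pb_3$ and conjectured that every $\Pb_n$ has one. Johnson and Kambites \cite{JK} proved this by constructing a faithful tropical representation of $\Pb_n$. Through a closer study of that representation, Aird \cite{Aird} obtained shorter identities and separated the varieties generated by the $\Pb_n$.

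These general results depend on reading an entry of a matrix product as the greatest weight of a path in a digraph. We show that the identities exist for a broader reason. Our main result, Theorem~\ref{main}, is that \emph{every continuous piecewise linear semigroup on a convex polyhedron satisfies a non-trivial semigroup identity}. Apart from associativity, nothing is assumed about the formulas for the multiplication. They may mix maxima with minima and differences, and may have arbitrary real coefficients.

The existence statements of \cite{IMer} and \cite{JK} are special cases, although our proof gives no explicit bound on the length of the identity. The theorem also applies to Littelmann's plactic monoids \cite{Lit96} of every finite Cartan type, and to semigroups which embed in no $M_n(\T)$. The piecewise linear nature of $\Pb_n$ was used for a different purpose by Turaev \cite{Tur}, who interpreted it in Presburger arithmetic.

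The proof is by induction on the number of hyperplanes, or \emph{walls}, along which the multiplication bends. Away from the intersection of all the walls, the semigroup is locally modelled by one with fewer walls. We start from the words $g^nx$ and $g^{n+1}x$ and repeatedly surround them with longer words. At each stage, either an identity of a local model brings the two words much closer together, or the extra letter $g$ has a much smaller effect than before. Each alternative can occur only boundedly often. Building identities by repeated substitution, and padding with long powers, are familiar from \cite{Shi,IMer,Aird}. We also adapt Kohlberg's construction of invariant half-lines \cite{Koh}.

Three sections follow this introduction. Section~\ref{prelim} fixes notation and defines the local models. Section~\ref{powers} describes the powers of a single element. Section~\ref{identities} contains the main theorem and its consequences.

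\section{Preliminaries}\label{prelim}
A \emph{law} is a pair $(u,v)$ of distinct words of equal length over a two-letter alphabet, read as the semigroup identity $u=v$. We write $u(X,Y)$ for the result of substituting $X$ and $Y$ for the two letters. If $X$ and $Y$ are distinct words of equal length, then so are $u(X,Y)$ and $v(X,Y)$. Hence, given laws $(u_1,v_1)$ and $(u_2,v_2)$, the pair $(u_2(u_1,v_1),v_2(u_1,v_1))$ is a law, and it follows from either of them. So any finite set of laws has a common consequence which is a law.

A \emph{polyhedron} is a non-empty intersection of finitely many closed half-spaces in $\R^d$. It is a \emph{cone} if these are given by linear forms. A map on a polyhedron is \emph{piecewise linear} if it is continuous and agrees at each point with one of finitely many affine maps. It is \emph{conical} if its domain is a cone and these maps are linear. Piecewise linear maps are Lipschitz and are closed under composition. A \emph{piecewise linear semigroup} is a polyhedron $C$ with an associative piecewise linear map $C\times C\to C$. We write $|z|=\max_i|z_i|$.

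Given a finite set of affine forms, the \emph{sign vector} of a point lists the signs ($+$, $0$ or $-$) of the forms there, and a \emph{cell} is the set of points with a given sign vector. A piecewise linear map is affine on each cell of a suitable finite set of forms: take those defining the domain and the coordinates of the differences of the affine pieces.

An \emph{ordered space} is a totally ordered real vector space $\Gamma$. For $\alpha,\beta\in\Gamma$, we write $\alpha\ll\beta$ if $k|\alpha|<|\beta|$ for all $k\in\N$, and put
\[O(\beta)=\{\alpha : |\alpha|\leq k|\beta|\text{ for some }k\in\N\}.\]
Non-zero elements $\alpha,\beta$ are in the same \emph{class} if $O(\alpha)=O(\beta)$. A subspace $W$ is \emph{convex} if $O(\beta)\subseteq W$ for all $\beta\in W$. The convex subspaces are totally ordered by inclusion. For $z,z'\in\Gamma^d$, we write $z\equiv z'$ modulo $W$ if $z-z'\in W^d$. A sum of elements of distinct classes is in the class of its largest term, so it lies in $W$ only if every term does. An ordered space of finite dimension $r$ has a basis $\eps_1\gg\cdots\gg\eps_r>0$, and so has $r$ classes.

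By Fourier--Motzkin elimination, every sign vector of real linear forms which occurs over $\Gamma$ also occurs over $\R$. So a conical map $f$ on $C$ extends, cell by cell, to the set $C(\Gamma)\subseteq\Gamma^d$ defined by the same inequalities as $C$. Boolean combinations of homogeneous linear inequalities which hold at all real points, such as Lipschitz bounds and semigroup identities, remain true over $\Gamma$. By continuity, $f$ commutes with the quotient map $\Gamma\to\Gamma/W$ for every convex $W$.

For $z\in C(\Gamma)$, let $T_zC$ be the real cone given by those defining inequalities of $C$ which are equalities at $z$. Let $f_z$ be the directional derivative of $f$ at a real point with the same sign vector as $z$. This is a conical map on $T_zC$ which depends only on that sign vector, and it is linear on the cells of the forms vanishing at $z$. Now suppose $\Gamma=\Gamma'\oplus W$ with $W$ convex. The points of $C(\Gamma)$ are exactly the sums $z+\zeta$ with $z\in C(\Gamma')$ and $\zeta\in (T_zC)(W)$, and
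\begin{equation}\label{tangent}
f(z+\zeta)=f(z)+f_z(\zeta).
\end{equation}
We call $z$ the \emph{main part} and $\zeta$ the \emph{small part} of $z+\zeta$.

For the induction, we work with one-parameter families of semigroups.

\begin{definition}
A \emph{system} consists of a cone $S\subseteq\R^d$, a linear form $\theta$ on $\R^d$, and a conical map
\[\mu\colon D=\{(s,t)\in S\times S:\theta(s)=\theta(t)\}\longrightarrow S\]
which makes each fibre of $\theta$ in $S$ a semigroup. We write $st=\mu(s,t)$. A system comes with a finite set $\cH$ of linear forms on $\R^{2d}$, its \emph{walls}, such that $\mu$ is linear on the intersection of $D$ with each cell. We require $\cH$ to contain $(s,t)\mapsto\varphi(s)$ and $(s,t)\mapsto\varphi(t)$ for each of the forms $\varphi$ defining $S$. A system \emph{satisfies} a law if all its fibres do.
\end{definition}

Let $\Lambda$ be the linear space of points of $D$ at which every wall vanishes. Adding an element of $\Lambda$ does not change the sign vector, and $\Lambda$ lies in the closure of every cell of $D$. Hence
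\begin{equation}\label{lineality}
\mu(z+\lambda)=\mu(z)+\mu(\lambda)\qquad\text{for } z\in D(\Gamma),\ \lambda\in\Lambda(\Gamma).
\end{equation}
We define the \emph{centre} of the system to be the linear space
\[Z=\{\xi\in\R^d : (\xi,0),(0,\xi)\in\Lambda\text{ and }\mu(\xi,0)=\mu(0,\xi)=\xi\}.\]

\begin{lemma}\label{centre}
The quotient $S/Z$ is a system with no more walls than $S$. If it satisfies a law, then so does $S$.
\end{lemma}
\begin{proof}
The form $\theta$ vanishes on $Z$ and the walls vanish on $Z\times Z$. By \eqref{lineality}, we have $(s+\xi)(t+\xi')=st+\xi+\xi'$ for $\xi,\xi'\in Z$. So the structure passes to the quotient. If $S/Z$ satisfies $(u,v)$, then the values of $u$ and $v$ in $S$ differ by an element of $Z$, and so commute. Thus $S$ satisfies $(uv,vu)$.
\end{proof}

\begin{lemma}\label{local}
Let $p_{ij}$, for $1\leq i<j\leq4$, lie in one fibre of $S(\Gamma)$. Suppose that $p_{ij}p_{jk}=p_{ik}$ whenever $i<j<k$, and that the four pairs $(p_{ij},p_{jk})$ have the same non-zero sign vector. Then $T=T_{p_{12}}S$, with the form $\theta$ and the map $\mu'=\mu_{(p_{12},p_{23})}$, is a system with fewer walls than $S$.
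\end{lemma}
\begin{proof}
The points $p_{12}$, $p_{13}$ and $p_{23}$ all occur as first entries of the pairs, so the same defining forms of $S$ vanish at each. Hence $\mu'$ takes each fibre of $T$ into itself. The derivatives of $\mu$ at the four pairs coincide. Differentiating the associative law at $(p_{12},p_{23},p_{34})$ therefore shows that $\mu'$ is associative. As walls we take those which vanish at $(p_{12},p_{23})$.
\end{proof}

We call these the \emph{local systems} of $S$. Each is determined by a sign vector, so there are finitely many.

\section{Powers of an Element}\label{powers}
We first show that the powers of an element eventually move in straight lines, with a bounded period. Bounds on periods are known for maps which are non-expansive in a polyhedral norm \cite{Sine}. Our maps need not be non-expansive, and we use instead a bound on the complexity of their iterates.

\begin{lemma}\label{orbit}
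Let $\Phi$ be a piecewise linear map of a polyhedron $C$ to itself, let $\cL$ be a finite set of linear maps, and let $h\in\N$. Suppose that, for each $m\geq 1$, every segment in $C$ can be cut into at most $h$ subsegments on each of which $\Phi^m$ agrees with an affine map with linear part in $\cL$. Put $q=(|\cL|^h)!$. Then, for each $z\in C$, the point $\Phi^{qj}(z)$ is an affine function of $j$ for all large $j$.
\end{lemma}
\begin{proof}
All iterates of $\Phi$ have a common Lipschitz constant $K\geq1$. We may assume that $0\in C$.

We begin by finding an invariant half-line, following Kohlberg \cite{Koh}. Where $\Phi(z)=Az+b$, the function $s\mapsto\Phi(sz)/s$ has derivative $-b/s^2$. So there is a constant $c$ with $|\Phi(sz)-s\Phi(z)|\leq c$ for all $z\in C$ and $0<s\leq1$. Suppose that $z=\lambda\Phi(z)$ with $0<\lambda<1$. Then $|\Phi(\lambda^{i+1}z)-\lambda^iz|\leq c$ for all $i\geq 0$, and hence
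\[|z|\leq|\Phi^k(\lambda^kz)|+kKc\leq K\lambda^k|z|+kK(|\Phi(0)|+c).\]
Taking $k=\lceil\ln(2K)/(1-\lambda)\rceil$ gives $|z|\leq c'/(1-\lambda)$ for a constant $c'$. Such a point $z$ exists for every $\lambda$. Indeed, compose $\lambda\Phi$ with the radial retraction onto a ball of radius greater than $c'/(1-\lambda)$. Brouwer's theorem gives $z=\lambda'\Phi(z)$ with $0<\lambda'\leq\lambda$. The bound puts $z$ in the interior of the ball, so $\lambda'=\lambda$.

Put $\lambda=t/(t+1)$. There is a closed cell, on which $\Phi(z)=Az+b$ say, that contains a solution of
\[Az+b=z+z/t,\qquad |z|\leq c'(t+1)\]
for arbitrarily large $t$. By Fourier--Motzkin elimination, these conditions and the inequalities of the cell have a solution over the field $\R(t)$, ordered with $t$ positive and infinite. Expand this solution as $t\xi+z_0+z_1/t+\cdots$. Comparing coefficients shows that, for large real $t$, the point $z_0+t\xi$ lies in the cell and $\Phi(z_0+t\xi)=z_0+(t+1)\xi$.

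Let $C'$ be the polyhedron of all $z$ such that $z+t\xi\in C$ for large $t$. For $z\in C'$, the function $\Phi(z+t\xi)-(t+1)\xi$ is bounded and affine for large $t$. It is therefore eventually a constant $\Psi(z)$, uniformly on bounded subsets of $C'$. Since $\Psi^m(z)=\Phi^m(z+t\xi)-(t+m)\xi$ for large $t$, the map $\Psi\colon C'\to C'$ satisfies the hypotheses of the lemma, and it fixes $z_0$. The sequence $\Phi^j(z)-j\xi$ is bounded, so it is eventually an orbit of $\Psi$. Thus we may assume that $\Phi(z_0)=z_0$.

By the Arzel\`a--Ascoli theorem, every subsequence of $(\Phi^j)$ has a locally uniformly convergent subsequence. The set $G$ of limit points is a commutative semigroup. It is a group, since if $\Phi^{j_i}\to\alpha$ and $\Phi^{k_i}\to\beta$ with $k_i-j_i\to\infty$, then any limit point $\delta$ of $\Phi^{k_i-j_i}$ satisfies $\delta\alpha=\beta$. Fix $z\in C$, and let $\Omega$ be the set of paths
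\[t\mapsto\alpha(z_0+t(z-z_0)),\qquad 0\leq t\leq1,\]
for $\alpha\in G$. Each starts at $z_0$ and has at most $h$ straight pieces, with velocities in $\cL(z-z_0)$, because this property is preserved by limits.

Call $t\in[0,1)$ a \emph{branching time} if two paths in $\Omega$ agree on $[0,t]$ but on no longer initial interval. The group $G$ acts transitively on $\Omega$ and preserves the set of times at which two paths agree. So every path in $\Omega$ has two continuations in $\Omega$, with different velocities, at every branching time. If there were $h$ positive branching times, we could choose successively a continuation with a corner at each, obtaining a path with more than $h$ pieces. So there are at most $h$ branching times in all. A path is determined by its outgoing velocities at these times, and hence $|\Omega|\leq|\cL|^h$.

The limit points of the orbit of $z$ are the endpoints of these paths. They are permuted by $\Phi$, and so are fixed by $\Phi^q$. By the Lipschitz bound, $\Phi^{qj}(z)$ converges to one of them, say $y$. The map $\zeta\mapsto\Phi^q(y+\zeta)-y$ is positively homogeneous near $0$. So, if $\Phi^{qj}(z)=y+\zeta$ with $j$ large, then every $\Phi^{qi}$ is affine on the segment from $y$ to $y+\zeta$. All later terms therefore lie in the finite set $y+\cL\zeta$, and the sequence is eventually constant.
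\end{proof}

\begin{lemma}\label{window}
For each system $S$ there is $p\in\N$ with the following property. For every function $f\colon\N\to\N$ there is $n_f\in\N$ such that, for every ordered space $\Gamma$ and every $s\in S(\Gamma)$, the map $i\mapsto s^{pi}$ is affine on $[j,f(j)]$ for some $1\leq j\leq n_f$.
\end{lemma}
\begin{proof}
Let $\cL$ consist of the maps $\zeta\mapsto A(\zeta,0)$ for the linear pieces $A$ of $\mu$. Let $h=|\cH|+1$, let $q$ be as in Lemma~\ref{orbit}, and put $p=q^d$. We may assume that $\Gamma$ is spanned by the coordinates of $s$, so that $r=\dim\Gamma\leq d$. We show by induction on $r$ that $s^{q^ri}$ is eventually affine in $i$. This is trivial for $r=0$.

For $r>0$, write $\Gamma=\Gamma'\oplus W$ with $W\cong\R$ convex. Put $g=s^{q^{r-1}}$, let $g_0$ be its main part, and let $\zeta_i$ be the small part of $g^i$. By induction $g_0^i$ is eventually affine, so the sign vector of $(g_0^i,g_0)$ is constant for $i\geq i_0$, say. Let $C$ be the fibre of $T_{g_0^{i_0}}S$ containing $\zeta_{i_0}$, and define $\Phi\colon C\to C$ by $\Phi(\zeta)=\mu_{(g_0^{i_0},g_0)}(\zeta,\zeta_1)$. By \eqref{tangent} and associativity,
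\[\zeta_{i+1}=\Phi(\zeta_i)\ \text{ for } i\geq i_0,\qquad \Phi^m(\zeta)=\mu_{(g_0^{i_0},g_0^m)}(\zeta,\zeta_m)\ \text{ for }m\geq1.\]
So Lemma~\ref{orbit} applies, and this completes the induction.

If no bound $n_f$ existed, an ultraproduct of counterexamples would give an ordered space $\Gamma$ and $s\in S(\Gamma)$ for which $s^{pi}$ is affine on no interval $[j,f(j)]$. This contradicts what we have just proved.
\end{proof}

\begin{lemma}\label{aperiodic}
Let $s\in S(\Gamma)$, and suppose that $\iota=s^m$ is an idempotent with $(\iota,\iota)\in\Lambda(\Gamma)$. Then $s^{m+1}=s^m$.
\end{lemma}
\begin{proof}
For fixed $m$, the assertion is a Boolean combination of linear inequalities in $s$, so we may take $\Gamma=\R$. By \eqref{lineality}, subtracting $\iota$ is an isomorphism from the fibre of $\iota$ to the fibre of $0$. So we may assume that $\iota$ is the vector $0$. Let $H$ be the maximal subgroup with identity $0$, and put $w=s^{m+1}\in H$. Scaling by $\lambda>0$ is an automorphism of the fibre, so $\lambda w\in H$ and $(\lambda w)^m=0$.

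By Fourier--Motzkin elimination, $H$ is a union of cells of a finite set of linear forms. We may include among these the forms $\ell(\,\cdot\,,0)$ for $\ell\in\cH$. Choose $z_0$ in a cell of greatest dimension in $H$. This cell is open in $H$. Hence, for all $z\in H$ near $z_0$ and all small $\lambda$, we have $z(\lambda w)=z+\lambda\beta$, where $\beta=\mu_{(z_0,0)}(0,w)$. It follows that $z_0=z_0(\lambda w)^m=z_0+m\lambda\beta$. Thus $\beta=0$, so $z_0(\lambda w)=z_0$ and $w=0$.
\end{proof}

\section{Piecewise Linear Identities}\label{identities}
Until Theorem~\ref{main}, we fix a system $S\subseteq\R^d$ with centre $0$, and suppose that all its local systems satisfy a law $(U,V)$. Let $p$ be as in Lemma~\ref{window}. The first lemma shows that two nearby elements satisfy a fixed relation unless their powers nearly stabilise.

\begin{lemma}\label{test}
There exist $m\geq2$ and $J\geq1$ such that the words
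\begin{gather*}
X'=Y^{2m}XY^{2m-1},\qquad Y'=Y^{4m},\\
\hat U(X,Y)=Y^JU(X',Y'),\qquad \hat V(X,Y)=Y^JV(X',Y')
\end{gather*}
have the following property. If $X$ and $Y$ lie in one fibre of $S(\Gamma)$, and $X\equiv Y$ modulo a convex subspace $W$, then either $\hat U(X,Y)=\hat V(X,Y)$ or $Y^m\equiv Y^{m+1}$ modulo $W$.
\end{lemma}
\begin{proof}
By Ramsey's theorem, there is $R$ such that any colouring of the pairs and triples from $\{1,\dots,R\}$ by sign vectors is constant on the pairs, and constant on the triples, of some four-element set. Let $n_1$ be the bound of Lemma~\ref{window} for $f(j)=Rj$. Put $m=p\,(Rn_1)!$ and $L=4m|U|/p$.

Write $\Gamma=\Gamma'\oplus W$, let $s$ be the common main part of $X$ and $Y$, and put $g=s^p$. Choose $j\leq n_1$ such that $g^i$ is affine on $[j,Rj]$. Choose also $j'$ such that, for each $i\leq Rn_1$, the sign vector of $(g^k,g^i)$ is constant for $j'\leq k\leq j'+L$. An affine function changes sign at most twice, so such a range occurs in any interval of length $(2|\cH|Rn_1+1)(L+1)$ on which $g^k$ is affine. By Lemma~\ref{window}, we can therefore arrange that $pj'\leq J$, where $J$ is independent of $\Gamma$ and $s$.

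Put $p_{\alpha\beta}=g^{(\beta-\alpha)j}$ for $1\leq\alpha<\beta\leq R$. Colour the pair $\alpha<\beta$ by the sign vector of $(g^{j'},p_{\alpha\beta})$, and the triple $\alpha<\beta<\delta$ by that of $(p_{\alpha\beta},p_{\beta\delta})$. Take a four-element set as above and rename its elements $1,2,3,4$.

Suppose first that the colour of the triples is non-zero. Let $(T,\mu')$ be the local system given by Lemma~\ref{local}, and put $\nu=\mu_{(g^{j'},p_{12})}$. Differentiating the associative law at $(g^{j'},p_{12},p_{23})$ gives
\[\nu(\nu(\zeta,\xi),\xi')=\nu(\zeta,\mu'(\xi,\xi')).\]
Write $p_{12}=g^i$. As $pi$ divides $m$, we may cut $X'$ and $Y'$ into blocks of $pi$ letters, each with main part $p_{12}$. Let $\xi_X$ and $\xi_Y$ be the products under $\mu'$ of the small parts of the blocks of $X'$ and $Y'$ respectively, and let $\zeta$ be the small part of $Y^{pj'}$. Multiplying by one block at a time gives
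\[Y^{pj'}U(X',Y')=g^{j'+L}+\nu(\zeta,U(\xi_X,\xi_Y)),\]
and likewise for $V$. Since $T$ satisfies $(U,V)$, we obtain $\hat U(X,Y)=\hat V(X,Y)$.

Otherwise, all four pairs $(p_{\alpha\beta},p_{\beta\delta})$ lie in $\Lambda(\Gamma)$. Let $\xi$ be the slope of $g^i$ on $[j,Rj]$. Subtracting $(p_{12},p_{23})$ from $(p_{12},p_{24})$ shows that $(0,\xi)\in\Lambda(\Gamma)$ and $\mu(0,\xi)=\xi$. Subtracting $(p_{23},p_{34})$ from $(p_{13},p_{34})$ shows the same for $(\xi,0)$. As the centre is $0$, we have $\xi=0$. Hence $g^j$ is an idempotent, $(g^j,g^j)\in\Lambda(\Gamma)$ and $s^m=g^j$. By Lemma~\ref{aperiodic}, $s^m=s^{m+1}$, as required.
\end{proof}

We now work in a non-principal ultrapower ${}^*\R$ of $\R$, with its set ${}^*\N$ of nonstandard natural numbers. Powers with exponents in ${}^*\N$ are defined in $S({}^*\R)$, but all words below have ordinary finite length. Fix an infinite $\sigma\in{}^*\N$, and put $N_0=\sigma$ and $N_k=2^{N_{k-1}}$ for $1\leq k\leq d$. By Lemma~\ref{window} and \L o\'s's theorem, we can fix $n\in{}^*\N$ with the following property. For each $y\in S({}^*\R)$, putting $g=y^p$, there are $j\in{}^*\N$ with $N_d<j<n/2$ and $e\in{}^*\R^d$ such that
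\[\gamma(t):=g^{j+t}=g^j+te\qquad\text{for all nonstandard integers $t$ with }|t|\leq N_d.\]
We fix such a $j$ for each $y$. Given $x$ in the fibre of $y$, we evaluate words over $\{a,b,c\}$ by
\[a=g^nx,\qquad b=g^{n+1}x,\qquad c=g^{n+\sigma}x.\]
With $\hat x=g^{n-2j}x$, each of these letters can be cut in many places:
\begin{equation}\label{cut}
g^{n+s}x=\gamma(t+s)\,\gamma(-t)\,\hat x\qquad\text{for } |t|,|t+s|\leq N_d.
\end{equation}

Let $E$ be the real span of the coordinates of $e$, with basis $\eps_1\gg\cdots\gg\eps_r>0$, and put $\eps_i=0$ for $i>r$. For $1\leq i\leq d+1$, define
\[W_i=O(\eps_i),\qquad W_i^+=O(N_{i-1}\eps_i).\]
Then $a\equiv b$ modulo $W_1$, and $W_{d+1}=W_{d+1}^+=0$.

A \emph{chain} is a sequence $\cC=(H_0,\dots,H_M)$ of words over $\{a,b,c\}$, with $H_0\neq H_M$ as words, in which consecutive words differ by exchanging one $a$ for $b$ or one $b$ for $a$. Given $x$ and $y$, let $k(\cC)$ be the greatest $k\leq d+1$ such that $H_0\equiv H_M$ modulo $W_k^+$. Let $l(\cC)$ be the greatest $l\leq d+1$ such that all the $H_i$ are congruent modulo $W_l$. Both are at least $1$.

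\begin{lemma}\label{round}
For each chain $\cC$ there is a chain $\cC'$, independent of $x$ and $y$, such that $k(\cC')\geq k(\cC)$ and $l(\cC')\geq l(\cC)$ for all $x$ and $y$. At least one inequality is strict whenever the two ends of $\cC$ have different values.
\end{lemma}
\begin{proof}
Write $\{H_{i-1},H_i\}=\{P_iaQ_i,P_ibQ_i\}$ for $1\leq i\leq M$, and put $(u_0,v_0)=(H_M,H_0)$. For $0\leq i\leq M$, with words $z_i$ to be chosen shortly, define
\[X_i=v_iu_iz_i,\qquad Y_i=v_i^2z_i,\qquad u_{i+1}=\hat U(X_i,Y_i),\qquad v_{i+1}=\hat V(X_i,Y_i).\]
Then $u_i$ and $v_i$ are distinct words of equal length. We pass from $v_{i+1}$ to $u_{i+1}$ by exchanging, from left to right, the factors $X_i$ and $Y_i$ in which they differ. Recursively, this gives a sequence of replacements $Av_0B\leftrightarrow Au_0B$ leading from $v_i$ to $u_i$. We call the pairs $(A,B)$ which occur the \emph{contexts of stage $i$}. Each context of stage $i+1$ has the form
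\begin{equation}\label{context}
(A^\sharp,B^\sharp)=(A'Y_i^{2m}v_iA,\ Bz_iY_i^{2m-1}B'),
\end{equation}
where $(A,B)$ is a context of stage $i$ and $A',B'$ are words in $X_i$ and $Y_i$.

Let $z_0$ be empty. For $i\geq1$, choose a context $(A_i,B_i)$ of stage $i$ and put
\[\tP_i=A_iP_i,\qquad \tQ_i=Q_iB_i,\qquad z_i=\tP_ia\tQ_i\,v_i\,\tP_ic\tQ_i.\]
We obtain $\cC'$ from the sequence leading from $v_{M+1}$ to $u_{M+1}$ by carrying out each replacement along $\cC$. The two weak inequalities are clear.

Now fix $x$ and $y$ such that the ends of $\cC$ have different values. Then $k=k(\cC)$ and $l=l(\cC)$ are at most $r$. Suppose that $k(\cC')=k$. We must show that $l(\cC')>l$.

Put $W=W_l\cap W_k^+$. For every $i$, we have $u_i\equiv v_i$ modulo $W$, but
\begin{equation}\label{alive}
u_i\not\equiv v_i\quad\text{modulo }W_{k+1}^+,
\end{equation}
since such a congruence would persist to stage $M+1$. In particular $W_{k+1}^+\subseteq W$. By Lemma~\ref{test}, $Y_i^m\equiv Y_i^{m+1}$ modulo $W$ for $0\leq i\leq M$. So $v_{i+1}\equiv Y_i^m$ is idempotent modulo $W$. By \eqref{context} and induction, all contexts of a given stage are congruent modulo $W$.

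Fix $i$ with $1\leq i\leq M$ and drop it from the notation. Every context of stage $M+1$ extends one of stage $i+1$. So it suffices to prove, for each context \eqref{context}, that
\begin{equation}\label{goal}
A^\sharp PaQB^\sharp\equiv A^\sharp PbQB^\sharp\quad\text{modulo }W_{l+1}.
\end{equation}
Since $PaQ\equiv v_0$ modulo $W_l$, we have
\begin{equation}\label{relations}
\tP a\tQ\equiv v\equiv v^2,\qquad z\equiv v\tP c\tQ\equiv Y\equiv vY\quad\text{modulo }W_l.
\end{equation}
Put $K=\hat x\tQ Y^mv\tP$.

\medskip
\emph{Step 1: choosing where to cut.} Let $\Delta$ be the real span of the coordinates of $x$, $\hat x$, $\gamma(0)$, $e$ and $\sigma e$. It has finitely many classes, and it contains the coordinates of every product of $a$, $b$, $c$ and $\hat x$. Choose $t_1,t_2,\ldots\in{}^*\N$ with $N_{k-1}\ll t_\alpha\ll N_k$ such that the elements $t_\alpha\eps_h$, for $\alpha\in\N$ and $h\leq r$, lie in distinct classes, none of which meets $\Delta$. This is possible because there are infinitely many classes between $N_{k-1}$ and $N_k$, and each choice has to avoid only finitely many. Note that $\sigma\ll t_\alpha$.

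\medskip
\emph{Step 2: every wall is nearly zero at the cuts.} We claim that, after passing to a subsequence of $(t_\alpha)$,
\begin{equation}\label{near}
\ell\bigl(\gamma(-t_1)K\gamma(t_2+s),\ \gamma(-t_2)K\gamma(t_3+s)\bigr)\in W_l
\quad\text{for }\ell\in\cH,\ s\in\{0,\sigma\}.
\end{equation}
Fix $s\in\{0,\sigma\}$. The words $X'$ and $Y'$ of Lemma~\ref{test} both end in $z=\tP a\tQ v\tP c\tQ$. Split them at the letter $a$ shown here if $s=0$, and at the letter $c$ if $s=\sigma$, to write
\[X'=X''\,g^{n+s}x\,R,\qquad Y'=Y''\,g^{n+s}x\,R.\]
In both cases $\hat xRY''\equiv K$ modulo $W_l$, by \eqref{relations}. For $\alpha<\beta$, put
\[X_{\alpha\beta}=\gamma(-t_\alpha)\,\hat xRX''\,\gamma(t_\beta+s),\qquad
Y_{\alpha\beta}=\gamma(-t_\alpha)\,\hat xRY''\,\gamma(t_\beta+s).\]
Modulo $W$ we have $X_{\alpha\beta}\equiv Y_{\alpha\beta}$ and $Y'Y''\equiv Y''$. By \eqref{cut}, it follows that $Y_{\alpha\beta}Y_{\beta\delta}\equiv Y_{\alpha\delta}$ modulo $W$.

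Pass to $\Gamma={}^*\R/W_{k+1}^+$, and let $\overline W$ be the image of $W$. The elements $t_\alpha\eps_h$ with $h>k$ become zero. No non-zero real combination of those with $h\leq k$ lies in $W_k^+$. So we can write $\Gamma=\Gamma'\oplus\overline W$, where $\Gamma'$ contains the coordinates of every $t_\alpha e$. The small parts of $\gamma(-t_\alpha)$ and $\gamma(t_\alpha+s)$ are then independent of $\alpha$. By \eqref{tangent}, applied to the product of three elements, the small parts of $X_{\alpha\beta}$ and $Y_{\alpha\beta}$ take only finitely many values. Their common main parts $p_{\alpha\beta}$ satisfy $p_{\alpha\beta}p_{\beta\delta}=p_{\alpha\delta}$.

By Ramsey's theorem, we may pass to a subsequence on which these small parts are constants $\xi_X$ and $\xi_Y$, and all the pairs $(p_{\alpha\beta},p_{\beta\delta})$ have the same sign vector. Suppose that it is non-zero. Form the product whose $\alpha$th factor is $X_{\alpha,\alpha+1}$ or $Y_{\alpha,\alpha+1}$, according to the $\alpha$th letter of $U$. In $S(\Gamma)$ it equals
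\[p_{1,|U|+1}+U(\xi_X,\xi_Y),\]
where $U$ is evaluated in the local system given by Lemma~\ref{local}. It is therefore equal to the corresponding product for $V$. By \eqref{cut}, multiplying the two products by a common left factor and a common right factor gives $Y^JU(X',Y')$ and $Y^JV(X',Y')$. So $u_{i+1}=v_{i+1}$ in $S(\Gamma)$, contradicting \eqref{alive}.

Hence the sign vector is zero, that is, $\ell(Y_{\alpha\beta},Y_{\beta\delta})\in W$ for all $\ell\in\cH$ and $\alpha<\beta<\delta$. Doing this for the two values of $s$ in turn proves \eqref{near}.

\medskip
\emph{Step 3: the extra letter has little effect.} With $(A,B)$ as in \eqref{context}, put
\begin{align*}
K_1&=\hat x\tQ Y^mvAP, & F(s)&=\gamma(-t_1)K_1\gamma(t_2+s),\\
K_2&=\hat xQBzY^mv^2\tP, & G(s)&=\gamma(-t_2)K_2\gamma(t_3+s),
\end{align*}
for integers $0\leq s\leq\sigma$. By \eqref{relations}, $K_1\equiv K_2\equiv K$ modulo $W_l$. The word $A^\sharp P$ ends with $c\tQ Y^mvAP$, and $QB^\sharp$ begins with $QBzY^mv^2\tP a$. So, by \eqref{cut}, the two sides of \eqref{goal} are obtained from $F(0)G(0)$ and $F(1)G(0)$ by multiplying by common left and right factors. It remains to show that $F(0)G(0)\equiv F(1)G(0)$ modulo $W_{l+1}$.

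A real linear form in the three factors of $F(s)$ has a value $\kappa+t_1\omega+(t_2+s)\omega'$, with $\kappa\in\Delta$ and $\omega,\omega'\in E$. By Step~1, its sign is independent of $s$. So $F(s)$ is computed by a single linear piece of the triple product, and the same holds for $G(s)$. Thus
\[F(s)=\kappa_1+t_1\eta_1+(t_2+s)\eta,\qquad G(s)=\kappa_2+t_2\eta_2+(t_3+s)\eta',\]
with $\kappa_1,\kappa_2\in\Delta^d$ and $\eta_1,\eta_2,\eta,\eta'\in E^d$.

Let $\ell\in\cH$. By \eqref{near}, $\ell(F(s),G(s))\in W_l$ for $s\in\{0,\sigma\}$, and so $\sigma\ell(\eta,\eta')\in W_l$. For $s=0$, this value is the sum of $t_3\ell(0,\eta')$ and elements of $\Delta$, $t_1E$ and $t_2E$. The non-zero terms lie in distinct classes, so $t_3\ell(0,\eta')\in W_l$, and hence $\sigma\ell(0,\eta')\in W_l$. Therefore $\sigma\ell(\eta,0)\in W_l$. As $\sigma$ is infinite and $\ell(\eta,0)\in E$, we conclude that $\ell(\eta,0)\in W_{l+1}$.

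Write $(\eta,0)=\lambda+\rho$, where the coordinates of $\lambda$ lie in the span of $\eps_1,\dots,\eps_l$ and those of $\rho$ lie in the span of $\eps_{l+1},\dots,\eps_r$. Every wall vanishes at $\lambda$, and $\theta(\eta)=0$, so $\lambda\in\Lambda(E)$. By \eqref{lineality} and the Lipschitz bound for $\mu$,
\begin{equation}\label{effect}
F(s)G(0)\equiv F(0)G(0)+s\mu(\lambda)\quad\text{modulo }O(s\eps_{l+1}).
\end{equation}
On the other hand, modulo $W_l$ we have
\[F(s)G(0)\equiv\gamma(-t_1)\,\hat x\tQ Y^m\,\bigl(v\tP g^{n+s}x\tQ\bigr)\,Y^mv\tP\,\gamma(t_3).\]
By \eqref{relations}, this is congruent to $\gamma(-t_1)K\gamma(t_3)$ both for $s=0$ and for $s=\sigma$. Taking $s=\sigma$ in \eqref{effect} now gives $|\mu(\lambda)|\ll\eps_l$. The coordinates of $\mu(\lambda)$ lie in the span of $\eps_1,\dots,\eps_l$, so $\mu(\lambda)=0$. Taking $s=1$ in \eqref{effect} proves \eqref{goal}.
\end{proof}

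\begin{theorem}\label{main}
Every piecewise linear semigroup satisfies a non-trivial semigroup identity.
\end{theorem}
\begin{proof}
We first show that every system satisfies a law, by induction on $d+|\cH|$. The case $d=0$ is trivial, and by Lemma~\ref{centre} we may assume that the centre is $0$. By induction, each of the finitely many local systems satisfies a law. So they satisfy a common law $(U,V)$, which may be any law if there are no local systems.

Starting from the chain $(a,b)$, apply Lemma~\ref{round} $2d$ times, and let $u$ and $v$ be the ends of the resulting chain $\cC$. Suppose that $u$ and $v$ have different values for some $x$ and $y$. Then the same holds for the ends of all the earlier chains, so $k(\cC)+l(\cC)\geq2d+2$. This is impossible, as different values force $k(\cC),l(\cC)\leq d$. Hence $u=v$ under the substitution
\[a\mapsto y^{pn}x,\qquad b\mapsto y^{p(n+1)}x,\qquad c\mapsto y^{p(n+\sigma)}x,\]
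for all $x$ and $y$ in a common fibre of $S({}^*\R)$. By \L o\'s's theorem, the same holds in $S$ for some ordinary integers $n\geq1$ and $\sigma\geq2$. The three substituted words form a prefix code, and $uv\neq vu$ as words. So the image of $(uv,vu)$ is a law satisfied by $S$.

Now let $C$ be a piecewise linear semigroup. Let $S$ be the closure of $\{(tz,t):z\in C,\ t>0\}$, let $\theta$ be the last coordinate, and put $(tz,t)(tz',t)=(t(zz'),t)$. This multiplication has finitely many linear pieces, so it is Lipschitz and extends continuously, and associatively, to the fibre $t=0$. We obtain a system in which $C$ is the fibre $t=1$.
\end{proof}

For example, the $n\times n$ tropical matrices with real entries form a piecewise linear semigroup on $\R^{n^2}$. Any identity which it satisfies extends by continuity to entries $-\infty$. So we recover the theorem of Izhakian and Merlet \cite{IMer} that $M_n(\T)$ satisfies an identity. For discrete semigroups we have the following form.

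\begin{corollary}\label{lattice}
Suppose that the lattice points of a rational cone form a semigroup, in which the coordinates of a product are given by fixed expressions in the coordinates of the factors using $+$, $-$, $\max$ and $\min$. Then this semigroup satisfies a non-trivial identity.
\end{corollary}
\begin{proof}
The expressions define a conical map. Closure and associativity pass from lattice points to rational points by homogeneity, and to the whole cone by continuity. Now apply Theorem~\ref{main}.
\end{proof}

Let $\mathfrak g$ be a complex semisimple Lie algebra. Its \emph{plactic monoid} $\Pb(\mathfrak g)$ \cite{Lit96} is the disjoint union of the crystals $B(\lambda)$ of its finite-dimensional irreducible modules. The product of $b$ and $b'$ is the image of $b\otimes b'$ under the isomorphism from its connected component to some $B(\nu)$.

\begin{corollary}\label{plactic}
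For every complex semisimple Lie algebra $\mathfrak g$, the monoid $\Pb(\mathfrak g)$ satisfies a non-trivial semigroup identity.
\end{corollary}
\begin{proof}
Write $e_i$ for the raising operators, and $\epsilon_i(b)$ for the number of times that $e_i$ can be applied to $b$. For a reduced word $(i_1,\dots,i_N)$ of the longest element of the Weyl group, the \emph{string} of $b$ is given by $t_1=\epsilon_{i_1}(b)$, $t_2=\epsilon_{i_2}(e_{i_1}^{t_1}b)$, and so on. We use the following facts from \cite{Lit98,BZ}.
\begin{enumerate}[(i)]
\item After $N$ steps this process reaches the element of highest weight.
\item Sending $b\in B(\lambda)$ to $(\lambda,t_1,\dots,t_N)$ identifies $\Pb(\mathfrak g)$ with the lattice points of a rational cone.
\item The strings for two reduced words are related by expressions in $+$, $-$, $\max$ and $\min$.
\end{enumerate}
The weight $\mathrm{wt}(b)$ is linear in these coordinates. For a reduced word beginning with $i$, we have $\epsilon_i=t_1$, and $e_i^r$ subtracts $r$ from $t_1$. By the tensor product rule \cite{Kas},
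\[\epsilon_i(b\otimes b')=\epsilon_i(b)+r,\qquad e_i^{\epsilon_i(b)+r}(b\otimes b')=e_i^{\epsilon_i(b)}b\otimes e_i^rb',\]
where $r=\max(0,\epsilon_i(b')-\epsilon_i(b)-\langle\mathrm{wt}(b),\alpha_i^\vee\rangle)$. Applying this for $i=i_1,\dots,i_N$, and using (iii) at each step, we obtain expressions of the required kind for the string $(t_k)$ of $b\otimes b'$. The highest weight of its component is $\mathrm{wt}(b)+\mathrm{wt}(b')+\sum_kt_k\alpha_{i_k}$. So Corollary~\ref{lattice} applies.
\end{proof}

Up to the convention for the order of factors, $\Pb_n$ embeds in $\Pb(\mathfrak{sl}_n)\times\mathbb Z$. So we also recover the theorem of Johnson and Kambites \cite{JK} that $\Pb_n$ satisfies an identity. Their method of faithful tropical representations cannot give Theorem~\ref{main}, as we now show.

\begin{proposition}
There is a piecewise linear semigroup in $\R^3$ which embeds in no $M_n(\T)$.
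\end{proposition}
\begin{proof}
To a triple $(a,b,c)$ with $b\leq c$, associate the map $f(z)=\min(\max(z+a,b),c)$. Define
\[(a,b,c)(a',b',c')=(a+a',f'(b),f'(c)),\]
where $f'$ is the map of the second factor. The map of the product is $f'\circ f$, so this multiplication is associative. For $i,j\in\N$, put $X_i=(0,i,i)$ and $Y_j=(-j,0,1)$. Then $X_iY_j$ equals $(-j,0,0)$ if $i\leq j$, and $(-j,1,1)$ if $i>j$.

Let $\rho$ be a morphism to $M_n(\T)$. For each $i$ and each entry of $\rho(X_i)\rho(Y_i)$ and of $\rho(X_{i+1})\rho(Y_i)$, record whether the entry is finite and an index attaining the maximum which defines it. Choose three values of $i$ with the same record. Fix a position in the matrix, and let $m_i^-$ and $m_i^+$ be the entries of $\rho(-i,0,0)$ and $\rho(-i,1,1)$ there. For chosen values $i<j$, using the common indices in the products $X_iY_j$ and $X_jY_i$, and in $X_{i+1}Y_j$ and $X_{j+1}Y_i$, gives
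\[m_j^-+m_i^+\geq m_i^-+m_j^-\qquad\text{and}\qquad m_j^-+m_i^+\geq m_i^++m_j^+.\]
Hence $m_i^+\geq m_i^-$ and $m_j^-\geq m_j^+$, each being trivial if its right side is $-\infty$. For the middle value $j$ of the three, it follows that $m_j^-=m_j^+$ in every position. So $\rho(-j,0,0)=\rho(-j,1,1)$.
\end{proof}

This leaves open whether tropical matrices account for Theorem~\ref{main} at the level of varieties. Our proof also uses both continuity and convexity, and we do not know whether either is necessary.

\begin{question}
Does every piecewise linear semigroup lie in the variety generated by some $M_n(\T)$?
\end{question}

\begin{question}
Does every semigroup definable in Presburger arithmetic satisfy a non-trivial semigroup identity?
\end{question}

\begin{thebibliography}{99}
\bibitem{Aird} T.~Aird, \emph{Semigroup identities and varieties of plactic monoids}, arXiv:2304.12131.
\bibitem{BZ} A.~Berenstein and A.~Zelevinsky, \emph{Tensor product multiplicities, canonical bases and totally positive varieties}, Invent. Math. 143 (2001), 77--128.
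\bibitem{Izh} Z.~Izhakian, \emph{Semigroup identities in the monoid of triangular tropical matrices}, Semigroup Forum 88 (2014), 145--161.
\bibitem{IMar} Z.~Izhakian and S.~W. Margolis, \emph{Semigroup identities in the monoid of two-by-two tropical matrices}, Semigroup Forum 80 (2010), 191--218.
\bibitem{IMer} Z.~Izhakian and G.~Merlet, \emph{Semigroup identities of tropical matrices through matrix ranks}, arXiv:1806.11028.
\bibitem{JK} M.~Johnson and M.~Kambites, \emph{Tropical representations and identities of plactic monoids}, Trans. Amer. Math. Soc. 374 (2021), 4423--4447.
\bibitem{Kas} M.~Kashiwara, \emph{On crystal bases of the $q$-analogue of universal enveloping algebras}, Duke Math. J. 63 (1991), 465--516.
\bibitem{Koh} E.~Kohlberg, \emph{Invariant half-lines of nonexpansive piecewise-linear transformations}, Math. Oper. Res. 5 (1980), 366--372.
\bibitem{KO} \L.~Kubat and J.~Okni\'nski, \emph{Identities of the plactic monoid}, Semigroup Forum 90 (2015), 100--112.
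\bibitem{Lit96} P.~Littelmann, \emph{A plactic algebra for semisimple Lie algebras}, Adv. Math. 124 (1996), 312--331.
\bibitem{Lit98} P.~Littelmann, \emph{Cones, crystals, and patterns}, Transform. Groups 3 (1998), 145--179.
\bibitem{Okn} J.~Okni\'nski, \emph{Identities of the semigroup of upper triangular tropical matrices}, Comm. Algebra 43 (2015), 4422--4426.
\bibitem{Shi} Y.~Shitov, \emph{A semigroup identity for tropical $3\times3$ matrices}, arXiv:1406.2601.
\bibitem{Shn} L.~M. Shneerson, \emph{Identities in finitely generated semigroups of polynomial growth}, J. Algebra 154 (1993), 67--85.
\bibitem{Sine} R.~Sine, \emph{A nonlinear Perron--Frobenius theorem}, Proc. Amer. Math. Soc. 109 (1990), 331--336.
\bibitem{Tur} D.~Turaev, \emph{On the first order theory of plactic monoids}, arXiv:2305.16880.
\end{thebibliography}

\end{document}
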